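\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cn}{\mathcal{C}_n}
\newcommand{\Ln}{\mathcal{L}_n}

\title{Helix maps and the real-valued $\NSOP_r$ hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mutchnik proved that interval helix maps cannot collapse the real-valued $\NSOP_r$ hierarchy to the integer-valued one, and left open the extension to wider classes of helix maps. We extend his theorem to all helix maps whose regions have bounded clique number, together with those whose regions are transitive. We also determine the exact depth of the regions at which cyclic indecomposability stops being preserved, and we reduce the collapse to one explicit family of digraphs. Whether the two hierarchies are distinct remains open.
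\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background}

A theory is $\NSOP_n$ if every definable relation with an infinite chain has a directed $n$-cycle \cite{Sh}. Mutchnik \cite{Mu1} extended this to real numbers $r\geq3$ and asked whether the properties $\NSOP_r$ are new. The question is open both for first order theories and for hereditary classes, where he expects a positive answer. Consequences of a sufficiently general negative answer appear in \cite{Mu2} and \cite{Ba}.

For hereditary classes the question concerns certain coverings of digraphs, the \emph{helix maps}. They are implicit in work of Shelah \cite{Sh} and Malliaris \cite{Ma}, and explicit in \cite{Mu1}. An $n$-helix map keeps one part of a digraph fixed and unwinds the rest, which is arranged in a cycle of $n$ \emph{regions}. To separate the hierarchies one needs a class of digraphs that is closed under all $n$-helix maps, and whose edge relation has $\SOP_r$ for some $n-1<r<n$.

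The closest earlier result is in \cite[Section 4]{Mu1}. It gives such a class for \emph{interval} helix maps. These respect the direction of the edges, and their regions are disjoint unions of linear orders. The proof uses an invariant called cyclic $n$-indecomposability, and the extension to more general helix maps is left there as an open problem.

\subsection*{Main results}

Let $T_q$ be the transitive tournament on $q$ vertices. The other terms below are defined in Section \ref{sec:prelim}.

\begin{thm}\label{thm:main}
Let $n\geq4$ and $q\geq2$ be integers, and let $3\leq r<n$. There is a class $\K$ of finite digraphs, closed under inverse homomorphisms, such that:
\begin{enumerate}
\item $\K$ contains every acyclic digraph and omits an $(N,k)$-cycle with $N/k\geq r$. So its edge relation has $\SOP_r$.
\item $\K$ is closed under the $n$-helix maps whose regions contain no $T_q$.
\item $\K$ is closed under the $n$-helix maps whose regions are transitive.
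\end{enumerate}
\end{thm}

Part (3) includes the interval helix maps. In (2) the regions may have any size and any diameter, and may contain cycles. In both parts the edges between two regions may point either way.

The theorem needs a new invariant, because cyclic indecomposability is not preserved by the maps in (2). We call our version of that notion \emph{rigidity}, and we find exactly where it fails.

\begin{thm}\label{thm:depth}
Let $n\geq4$.
\begin{enumerate}
\item The class $\Ln$ of digraphs with no rigid subgraph is closed under the $n$-helix maps of depth at most $n-3$.
\item It is not closed under the $n$-helix maps of depth $n-2$, even those which respect directions and whose regions are directed paths.
\end{enumerate}
\end{thm}

\subsection*{The idea of the proof}

We need a property of finite digraphs which implies the existence of a cycle, and which passes from $H$ to a finite part of a helix cover of $H$. The cover consists of many layers. By the pigeonhole principle, a colouring of the cover repeats on many of them, and so induces a colouring of $H$. The difficulty is that this gives no information on the remaining layers, notably the first and the last.

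The ``sweeping lemma'' deals with them. Under a closure condition on $H$, it gives a finite part of the cover in which every vertex is reached from a single layer and the fixed part by repeatedly adding short detours. We then show that the closure condition follows from a property that is again inherited by the cover. Roughly, that property says that every colouring looks locally like a colouring of one fixed $(N,k)$-cycle.

\subsection*{Applications}

The class $\K$ satisfies the conclusion of $\NSOP_n$ for every quantifier-free type whose non-constant part is $T_q$-free or transitive (Corollary \ref{cor:types}). In the other direction, there is a rigid digraph which occurs in every relation with an infinite chain in every $\NSOP_n$ theory (Corollary \ref{cor:rigid}). Section \ref{sec:red} shows that to prove $\NSOP_r=\NSOP_n$ for all $n-1<r<n$, it is enough to derive one sequence of digraphs, which does not depend on $r$.

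\subsection*{Further remarks}

We do not prove that the hierarchies are distinct, even for hereditary classes. Theorem \ref{thm:main} says that a derivation of the collapse must use non-transitive regions, and must in addition use regions with arbitrarily large transitive tournaments. Section \ref{sec:q} describes the case that remains.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}

An integer $n\geq4$ is fixed throughout. Digraphs have no loops, and are finite unless we say otherwise. We write $V(H)$ for the vertex set of $H$ and $H[A]$ for the subgraph induced on $A$. A homomorphism sends edges to edges. A class is \emph{closed under inverse homomorphisms} if it contains every digraph that has a homomorphism to one of its members. Such a class is hereditary.

Walks and cycles are directed. The walk $v_0\to\dots\to v_m$ has length $m$, ends $v_0,v_m$ (possibly equal) and interior $v_1,\dots,v_{m-1}$. It is \emph{short} if $m\leq n-1$. A set of vertices is \emph{closed} if it contains every short walk whose ends it contains.

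\subsection*{The properties $\NSOP_r$}

For $1\leq k<N$, the \emph{$(N,k)$-cycle} has vertex set $\Z/N$ and edges $j\to j+m$ for $1\leq m\leq k$. A relation $R$ has an \emph{infinite chain} if there are $a_s$, $s<\omega$, with $R(a_s,a_t)$ for all $s<t$. It \emph{realizes} a digraph $H$ if there is a homomorphism from $H$ to $R$.

\begin{fact}[{\cite[Section 2]{Mu1}}]\label{fact:r}
Let $r\geq3$. A theory is $\NSOP_r$ iff every definable relation with an infinite chain realizes all $(N,k)$-cycles with $N/k\geq r$. For integers $r$ this agrees with Shelah's definition.
\end{fact}

\subsection*{Helix maps}

We use the following presentation.

\begin{defn}
A \emph{decomposition} of $H$ is a partition of $V(H)$ into a set $D$ and \emph{regions} $X_i$, $i\in\Z/n$, any of which may be empty, such that an edge between $X_i$ and $X_j$ exists only if $j-i\in\{0,1,-1\}$. Put $X=\bigcup_iX_i$. An edge from $X_i$ to $X_{i+1}$ is \emph{ascending}, and an edge from $X_{i+1}$ to $X_i$ is \emph{descending}.

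For $I\subseteq\Z$, the \emph{cover} $H^I$ has vertex set $D\cup(X\times I)$. Each edge of $H$ gives the following edges of $H^I$, with the same direction.
\begin{itemize}
\item An edge inside $D$ is kept.
\item An edge between $d\in D$ and $x\in X$ joins $d$ and $(x,s)$, for all $s$.
\item An edge between $x,y\in X_i$ joins $(x,s)$ and $(y,s)$, for all $s$.
\item An edge between $x\in X_i$ and $y\in X_{i+1}$ joins $(x,s)$ and $(y,t)$, for all $s<t$.
\end{itemize}
The set $X\times\{s\}$ is \emph{layer} $s$. Write $H^\ell$ for $H^{\{0,\dots,\ell-1\}}$. The projections $H^\ell\to H$ are the \emph{$n$-helix maps} of the decomposition. A class is \emph{closed} under them if it contains $H$ whenever it contains $H^\ell$ for all $\ell$.
\end{defn}

Every finite subgraph of $H^\Z$ embeds in some $H^\ell$.

\begin{defn}
A decomposition has \emph{depth at most $p$} if, whenever there is a walk from $u$ to $v$ inside a region, there is one of length at most $p$ inside that region. The regions are \emph{transitive} if the depth is at most $1$.
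\end{defn}

Let $\Cn$ be the least class which contains the acyclic digraphs and is closed under all $n$-helix maps. It is closed under inverse homomorphisms. Indeed, given a homomorphism $H'\to H$, a decomposition of $H$ pulls back to one of $H'$, there are homomorphisms $(H')^\ell\to H^\ell$, and we may use induction on the construction of $\Cn$.

The link with model theory is the following observation from \cite{Ma} and \cite{Mu1}. We recall the proof for our presentation.

\begin{fact}\label{fact:helix}
In an $\NSOP_n$ theory, a definable relation $R$ with an infinite chain realizes every member of $\Cn$.
\end{fact}

\begin{proof}
The chain realizes all acyclic digraphs. Suppose $R$ realizes every $H^\ell$. By compactness it realizes $H^{\mathbb N}$. Let $b_s$ be the image of $D$ and layer $s$, as a tuple indexed by $V(H)$. Let $\theta(y,y')$ say that:
\begin{itemize}
\item $y$ and $y'$ agree on $D$;
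\item $y$ satisfies the edges of each $H[D\cup X_i]$;
\item each edge between $x\in X_i$ and $x'\in X_{i+1}$ holds between $y_x$ and $y'_{x'}$.
\end{itemize}
Then $\theta(b_s,b_t)$ holds for $s<t$, so $\theta$ has a cycle $(c_i)_{i\in\Z/n}$. Send each $v\in D\cup X_i$ to the $v$-coordinate of $c_i$. This realizes $H$.
\end{proof}

\subsection*{Rigid digraphs}

The next definition is our form of Mutchnik's cyclic $n$-inde\-com\-pos\-ability.

\begin{defn}
A \emph{labelling} of $H$ is a map $f:V(H)\to\Z/n$ such that $f(v)-f(u)\in\{0,1\}$ for every edge $u\to v$. We say $H$ is \emph{rigid} if it has at least two vertices and all its labellings are constant.
\end{defn}

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item Each fibre of a labelling is closed.
\item A rigid digraph is strongly connected. In particular it has a cycle.
\item If $H$ is rigid and $H\to H'$ is a homomorphism which is onto on vertices, then $H'$ is rigid.
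\item The $(nk-1,k)$-cycle is rigid.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Along a short walk the increments of the labelling add up to at most $n-1$. If their sum is $0$ modulo $n$, they all vanish.

(2) Otherwise some nonempty proper set of vertices has no edge leaving it. Its indicator function is a labelling.

(3) Labellings pull back, and $H'$ has an edge.

(4) Let $f$ be a labelling, and regard $\delta_j=f(j+1)-f(j)$ as an integer in $\{0,1\}$. By induction on $m\leq k$, any $m$ consecutive $\delta_j$ have sum at most $1$: the sum is at most $2$, and it is congruent to $0$ or $1$. Adding up over all blocks of $k$ consecutive indices gives $k\sum_j\delta_j\leq nk-1$. Since $n$ divides $\sum_j\delta_j$, this sum is $0$.
\end{proof}

\section{Main results}

\subsection{The sweeping lemma}

Fix a digraph $H$ with an arbitrary decomposition.

\begin{defn}\label{def:S}
Let $S^-$ be the least set $S\supseteq D$ with the following property: if a short walk has its interior in one region $X_i$ and both ends in $S\cup X_{i+1}$, then its interior is contained in $S$. Define $S^+$ in the same way, with $X_{i-1}$ in place of $X_{i+1}$.
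\end{defn}

Replacing $X_i$ by $X_{-i}$ and layer $s$ by layer $-s$ gives an isomorphic cover, and exchanges $S^-$ and $S^+$. We refer to this as \emph{symmetry}.

\begin{lem}\label{lem:closed}
The sets $S^-$ and $S^+$ are closed.
\end{lem}

\begin{proof}
If $S^-$ is not closed, there is a short walk with ends in $S^-$ whose interior is nonempty and disjoint from $S^-$, hence from $D$. Lift the indices of the regions of the interior vertices to integers, so that consecutive ones differ by at most $1$. Take a maximal block of consecutive interior vertices on which this integer is least. The block lies in one region $X_i$, and the two vertices next to it lie in $S^-\cup X_{i+1}$. So the block is contained in $S^-$, a contradiction. For $S^+$ use symmetry.
\end{proof}

The subgraph $\Gamma$ below plays the role of the parallelogram-shaped set in \cite[Section 4]{Mu1}.

\begin{lem}[Sweeping]\label{lem:sweep}
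For every $M\geq0$ there is a finite induced subgraph $\Gamma$ of $H^\Z$ such that:
\begin{enumerate}
\item $\Gamma$ contains $D$, $X\times[0,M]$, $(S^-\setminus D)\times\{-1\}$ and $(S^+\setminus D)\times\{M+1\}$.
\item If $(x,s)\in\Gamma$ and $s<0$ then $x\in S^-$. If $(x,s)\in\Gamma$ and $s>M$ then $x\in S^+$.
\item Suppose $Z$ is closed in $\Gamma$ and contains $D$ and a layer $t\in[0,M]$. Then $Z$ contains every $(x,s)\in\Gamma$ with $x\in S^-$ and $s<t$, and every $(x,s)\in\Gamma$ with $x\in S^+$ and $s>t$.
\end{enumerate}
In particular, if $S^-=S^+=V(H)$, then $Z=V(\Gamma)$ in {\rm(3)}.
\end{lem}

\begin{proof}
Write $D=S_0\subseteq S_1\subseteq\dots\subseteq S_e=S^-$, where $S_j$ comes from $S_{j-1}$ by adding the interior of one walk $w_j$ as in Definition \ref{def:S}. Put into $\Gamma$ the set $D$, the layers $0,\dots,M$, and all $(x,s)$ such that
\[
x\in S_j\setminus D\quad\text{and}\quad j-e-1\leq s<0\quad\text{for some }j.
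\]
Add vertices above layer $M$ symmetrically, using $S^+$. Then (1) and (2) hold.

By symmetry it is enough to prove the first half of (3). We show by induction on $j$ that
\[
(x,s)\in Z\quad\text{whenever }x\in S_j\setminus D\text{ and }j-e-1\leq s<t.
\]
For $j=0$ there is nothing to show. Let $j>0$ and fix such an $s$. By induction we only need to consider the interior of $w_j$, which lies in some $X_i$. Lift it to layer $s$. The lifted vertices belong to $\Gamma$. Lift each end $u$ of $w_j$ as follows:
\begin{itemize}
\item if $u\in D$, keep $u$;
\item if $u\in X_{i+1}$, take $(u,t)$;
\item if $u\in S_{j-1}\cap X_i$, take $(u,s)$;
\item if $u\in S_{j-1}\cap X_{i-1}$, take $(u,s-1)$.
\end{itemize}
These cases are exhaustive. In each of them the lifted end lies in $Z$, by assumption in the first two and by induction in the last two. We obtain a short walk of $\Gamma$ with ends in $Z$, so its interior is in $Z$.
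\end{proof}

\subsection{Regions of small depth}

\begin{lem}\label{lem:depth}
Suppose $H$ is rigid and $V(H)$ is not a single region.
\begin{enumerate}
\item If the depth is at most $n-3$, then $S^-$ contains every $x\in X_i$ with a neighbour in $X_{i+1}$, and $S^+$ contains every $x\in X_i$ with a neighbour in $X_{i-1}$.
\item If the regions are transitive, then $S^-=S^+=V(H)$.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry we only treat $S^-$.

(1) First, if $D=\emptyset$ then there are both ascending and descending edges. Otherwise one of the maps that send $X_i$ to $i$ or to $-i$ would be a non-constant labelling.

Suppose $x\to y$ is ascending. By strong connectivity there is a walk ending at $x$ whose first edge starts in $D$ or is descending. Take a shortest one. None of its later edges starts in $D$ or descends. So after its first vertex it splits into walks $P_1,\dots,P_m$, each inside one region and each followed by an ascending edge. For $P_m$ this edge is $x\to y$. Replace each $P_j$ by a walk of length at most $n-3$, in the same region and with the same ends.

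Now $P_j$, with the vertices just before and after it, is a short walk. Say $P_j$ lies in $X_i$. The vertex after it is in $X_{i+1}$. The vertex before it is in $D\cup X_{i+1}$ if $j=1$, and in $P_{j-1}$ otherwise. By induction on $j$, every $P_j$ lies in $S^-$. Hence $x\in S^-$.

If instead $y\to x$ is descending, reverse all edges of $H$. This preserves rigidity, the depth and $S^-$, and brings us to the previous case.

(2) Since $n\geq4$, part (1) applies. Let $v\in X_i$. By strong connectivity there is a walk $u\to a\to\dots\to b\to u'$ through $v$, with its interior in $X_i$ and $u,u'\notin X_i$. By (1), $u,u'\in S^-\cup X_{i+1}$. By transitivity $a=b$ or $a\to b$, so a walk of length at most $3$ shows that $a,b\in S^-$. If $v\notin\{a,b\}$ then $a\to v\to b$, so $v\in S^-$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:depth}(1)]
Let $H\notin\Ln$ have a decomposition of depth at most $n-3$. We must find a finite rigid subgraph of $H^\Z$.

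Choose a maximal set $A$ such that $H[A]$ is rigid. By Lemma \ref{lem:basic}(1), adding a short walk with ends in $A$ preserves rigidity, so $A$ is closed. Hence the decomposition induced on $H[A]$ still has depth at most $n-3$, and we may assume $H$ is rigid. If $V(H)$ is a single region then $H$ embeds in its cover, so assume it is not.

Take $\Gamma$ from Lemma \ref{lem:sweep} with $M=n^{|X|}$, and let $f$ be a labelling of $\Gamma$. There are $t<t'$ in $[0,M]$ such that $f(x,t)=f(x,t')$ for all $x\in X$. These values and $f|_D$ form a labelling of $H$, since each edge of $H$ lifts to $H^{\{t,t'\}}$. So they all equal one constant $c$. The fibre $f^{-1}(c)$ is closed. By Lemma \ref{lem:sweep}(2) and (3), $f(x,s)=c$ whenever $s\notin[0,M]$.

Now fix $s\in[0,M]$ and $i$. Define $g$ on $V(H)$ by $g(x)=f(x,s)$ for $x\in X_i$, and $g=c$ elsewhere. Consider an edge between $x\in X_i$ and $u\notin X_i$. It lifts to an edge between $(x,s)$ and $u$, $(u,-1)$ or $(u,M+1)$, according as $u$ lies in $D$, $X_{i-1}$ or $X_{i+1}$. This vertex belongs to $\Gamma$ by Lemma \ref{lem:depth}(1), and its label is $c$. So $g$ is a labelling of $H$. It is constant, and its value is $c$ because $X_i\neq V(H)$. Thus $f$ is constant and $\Gamma$ is rigid.
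\end{proof}

\subsection{Regions of bounded clique number}

Fix $r$ and $q$ as in Theorem \ref{thm:main}. Choose $k\geq q$ with $n-1/k\geq r$, and let $G$ be the $(nk-1,k)$-cycle.

\begin{defn}
A \emph{marking} of $H$ is a pair $(S,\chi)$, where $S\subseteq V(H)$ and $\chi:V(H)\to\Z/n$ is any colouring. A \emph{pattern} is a marked digraph whose underlying digraph is $T_q$ or a directed path of length at most $n-1$. It \emph{occurs} in $(H,S,\chi)$ if it has a homomorphism to $H$ which preserves colours, membership in the marked set, and non-membership. We write
\[
(H',S',\chi')\leq(H,S,\chi)
\]
if every pattern occurring on the left occurs on the right.

We say $H$ is \emph{rich} if for every marking $(S,\chi)$ with $S$ closed and $S\neq V(H)$, there is a marking $(S_0,\chi_0)$ of $G$ such that $S_0\neq V(G)$ and $(G,S_0,\chi_0)\leq(H,S,\chi)$.
\end{defn}

Clearly $G$ is rich. Richness passes along homomorphisms which are onto on vertices, since the preimage of a proper closed set is proper and closed.

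\begin{lem}\label{lem:clique}
If $H$ is rich and no region contains $T_q$, then $S^-=S^+=V(H)$.
\end{lem}

\begin{proof}
Suppose $S=S^-$ is not $V(H)$. It is closed by Lemma \ref{lem:closed}. Let $\chi=i$ on $X_i$ and $\chi=0$ on $D$. This marking satisfies:
\begin{enumerate}
\item[(a)] If $u\to v$ and $u,v\notin S$, then $\chi(v)-\chi(u)\in\{0,1,-1\}$.
\item[(b)] There is no walk $u\to v\to u'$ such that $v\notin S$ and each of $u,u'$ lies in $S$ or has colour $\chi(v)+1$.
\item[(c)] There is no monochromatic $T_q$ disjoint from $S$.
\end{enumerate}
Each of these says that certain patterns do not occur. By richness they hold for a marking $(S_0,\chi_0)$ of $G$ with $S_0\neq V(G)$. We show that this is impossible. For an edge of $G$ with both ends outside $S_0$, call the integer in $\{0,1,-1\}$ given by (a) its \emph{increment}.

We claim that there is a nonempty arc $Y$ of consecutive vertices of $G$, disjoint from $S_0$ and of one colour $i$, such that each of the vertices just before and just after $Y$ lies in $S_0$ or has colour $i+1$.

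If $S_0\neq\emptyset$, take a maximal arc disjoint from $S_0$. Adding up the increments of the edges $j\to j+1$ lifts $\chi_0$ to an integer function on this arc. Let $Y$ be a maximal subarc on which the function takes its least value.

Suppose $S_0=\emptyset$. If $u\to v\to w$ and $u\to w$, then the increment of $u\to w$ is the sum of the other two, because the difference is divisible by $n\geq4$ and has absolute value at most $3$. Hence the increment of $j\to j+k$ is the sum of the increments of the $k$ unit steps from $j$ to $j+k$. Let $\sigma$ be the sum of the increments of all unit steps. Summing over $j$ gives $k|\sigma|\leq nk-1$. Since $n$ divides $\sigma$, we have $\sigma=0$. So $\chi_0$ lifts to an integer function on the whole cycle. This function is not constant, by (c). Let $Y$ again be a maximal arc on which it is least. This proves the claim.

Any $q$ consecutive vertices of $G$ span a $T_q$. So $|Y|<q\leq k$ by (c). Let $v$ be the first vertex of $Y$, and let $u,u'$ be the vertices just before and after $Y$. Then $u\to v\to u'$, contradicting (b).

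The case of $S^+$ follows by symmetry.
\end{proof}

\begin{prop}\label{prop:lift}
Suppose $H$ is rigid and rich, and $S^-=S^+=V(H)$. Then $H^\Z$ has a finite subgraph which is rigid and rich.
\end{prop}

\begin{proof}
Take $\Gamma$ from Lemma \ref{lem:sweep} with $M=(2n)^{|X|+1}$.

Let $f$ be a labelling of $\Gamma$. Two layers in $[0,M]$ are labelled alike, and they induce a labelling of $H$. So one fibre of $f$ contains $D$ and a layer in $[0,M]$. This fibre is closed, hence it is $V(\Gamma)$ by Lemma \ref{lem:sweep}. Thus $\Gamma$ is rigid.

Let $(Z,\chi)$ be a marking of $\Gamma$ with $Z$ closed and proper. A layer can be marked in $(2n)^{|X|}$ ways, so some layers $t_1<\dots<t_{2n-1}$ in $[0,M]$ are marked alike. Together with the marking of $D$ they define a marking $(S,\chi')$ of $H$. We claim that
\begin{equation}\label{eq:le}
(H,S,\chi')\leq(\Gamma,Z,\chi).\tag{$*$}
\end{equation}
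It is enough to lift short walks and copies of $T_q$ from $H$ to $D$ and these layers.

To lift a short walk, use layer $t_n$ at the start and after each visit to $D$. Move to the next chosen layer along an ascending edge, and to the previous one along a descending edge. There are at most $n-1$ edges, so we never run out of layers.

In a copy of $T_q$ all vertices are adjacent. Since $n\geq4$, the copy lies in $D\cup X_i\cup X_{i+1}$ for some $i$. Lift its part in $X_i$ to layer $t_1$ and its part in $X_{i+1}$ to layer $t_2$. This proves \eqref{eq:le}.

Being closed means that certain patterns do not occur, so $S$ is closed by \eqref{eq:le}. If $S$ were $V(H)$, then $Z$ would contain $D$ and layer $t_1$, and Lemma \ref{lem:sweep} would give $Z=V(\Gamma)$. So $S$ is proper. The richness of $H$ and \eqref{eq:le} now give the required marking of $G$.
\end{proof}

\subsection{The class $\K$}

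\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\K$ consist of the digraphs with no subgraph that is both rigid and rich. Both properties pass to homomorphic images. So $\K$ is closed under inverse homomorphisms, and a digraph outside $\K$ has an \emph{induced} subgraph which is rigid and rich.

By Lemma \ref{lem:basic}, $\K$ contains all acyclic digraphs and omits $G$. This is (1).

For (2) and (3), let $H\notin\K$ have a decomposition of one of the two kinds. We must show that $H^\ell\notin\K$ for some $\ell$. Both kinds of decomposition restrict to induced subgraphs, so we may assume $H$ is rigid and rich. If $V(H)$ is a single region, $H$ embeds in $H^1$. Otherwise $S^-=S^+=V(H)$, by Lemma \ref{lem:clique} in case (2) and by Lemma \ref{lem:depth}(2) in case (3). Apply Proposition \ref{prop:lift}.
\end{proof}

The theorem can be stated without helix maps.

\begin{cor}\label{cor:types}
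Let $A_s$, $s<\omega$, be finite enumerated sets in a digraph all of whose finite subgraphs lie in $\K$. Suppose $A_sA_t\cong A_0A_1$ as enumerated digraphs for all $s<t$. If $A_0\setminus A_1$ is transitive or contains no $T_q$, then some member of $\K$ contains enumerated sets $B_i$, $i\in\Z/n$, such that $B_iB_{i+1}\cong A_0A_1$ for all $i$.
\end{cor}

\begin{proof}
Any two of the $A_s$ meet in the same set $D$, which occupies the same positions in each. Let $H$ consist of $D$ and $n$ disjoint copies $X_i$ of $A_0\setminus D$. Put $B_i=D\cup X_i$, and give $H$ exactly the edges required by $B_iB_{i+1}\cong A_0A_1$. Sending $(x,s)$ to the copy of $x$ in $A_s$, and fixing $D$, is a homomorphism on $H^\ell$. So every $H^\ell$ lies in $\K$, and hence so does $H$.
\end{proof}

\section{Reduction to a single vertex}\label{sec:red}

In this section all helix maps are allowed. Let $A\subseteq V(H)$ and let $\pi:Y\to H[A]$ be a homomorphism. Let $H\langle Y\rangle$ be obtained from $H$ by replacing $H[A]$ with $Y$, where each $y\in V(Y)$ is joined to $V(H)\setminus A$ in the same way as $\pi(y)$.

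\begin{lem}\label{lem:replace}
Suppose $H[A]\in\Cn$, and $H\langle Y\rangle\in\Cn$ for every homomorphism from an acyclic $Y$ to $H[A]$. Then $H\in\Cn$.
\end{lem}

\begin{proof}
We show that $H\langle Y\rangle\in\Cn$ for all $Y\in\Cn$ and all $\pi:Y\to H[A]$, by induction on the construction of $\Cn$. The acyclic case is the hypothesis. Otherwise $Y$ has a decomposition such that the statement holds for every $Y^\ell$. Adding $V(H)\setminus A$ to its part $D$ gives a decomposition of $H\langle Y\rangle$ whose covers are the digraphs $H\langle Y^\ell\rangle$. So $H\langle Y\rangle\in\Cn$. Finally take $Y=H[A]$.
\end{proof}

\begin{cor}\label{cor:L}
$\Ln\subseteq\Cn$.
\end{cor}

\begin{proof}
Use induction on the number of vertices. If $H\in\Ln$ has at least two vertices, it has a non-constant labelling, and the fibres lie in $\Cn$ by induction. Applying Lemma \ref{lem:replace} to each fibre in turn, it is enough to treat a digraph that has a labelling with acyclic fibres. Take these fibres as regions, with $D=\emptyset$. No edge descends, so all covers are acyclic.
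\end{proof}

\begin{defn}
The digraph $\Theta_\ell$ has a vertex $d$ and vertices $(i,s)$ for $i\in\Z/(n-1)$ and $0\leq s<\ell$. Its edges are
\[
d\to(0,s),\qquad(n-2,s)\to d,\qquad(i,s)\to(j,t)\quad\text{for }s<t,\ j-i\in\{0,1\}.
\]
\end{defn}

\begin{thm}\label{thm:red}
\leavevmode
\begin{enumerate}
\item If $\Theta_\ell\in\Cn$ for all $\ell$, then $\NSOP_r$ is equivalent to $\NSOP_n$ for all $n-1<r\leq n$.
\item If some digraph with no cycle of length less than $n$ lies outside $\Cn$, then there is such a digraph in which one vertex lies on all cycles.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose $H_0\notin\Cn$. Let $H$ be a minimal induced subgraph of $H_0$ outside $\Cn$. Pick $v\in V(H)$ and put $A=V(H)\setminus\{v\}$. By Lemma \ref{lem:replace} there are an acyclic $Y$ and $\pi:Y\to H[A]$ with $H\langle Y\rangle\notin\Cn$. This digraph maps homomorphically to $H_0$, and all its cycles pass through $v$. This proves (2).

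For (1), by Facts \ref{fact:r} and \ref{fact:helix} it is enough to show that $\Cn$ contains every $(N,k)$-cycle with $N>(n-1)k$. Suppose $H_0$ is one that it does not contain, and take $v,Y,\pi$ as above. We may assume $v=0$. Split $1,\dots,N-1$ into consecutive intervals $J_0,\dots,J_{n-2}$, each with at least $k$ elements. Number the vertices of $Y$ by a function $s$ that increases along edges. Send $v$ to $d$, and send $y$ to $(i,s(y))$ if $\pi(y)\in J_i$. This is a homomorphism from $H\langle Y\rangle$ to some $\Theta_\ell$. So $H\langle Y\rangle\in\Cn$, a contradiction.
\end{proof}

\section{Optimality of results}

We prove Theorem \ref{thm:depth}(2). Let $W$ have a vertex $d$ and vertices $p_{i,j}$ for $i\in\Z/n$ and $1\leq j\leq n-1$. Its edges are those of the $n$-cycles
\[
d\to p_{i,1}\to\dots\to p_{i,n-1}\to d,
\]
together with $p_{i,n-1}\to p_{i+1,j}$ for all $i$ and $j$. Decompose $W$ by $D=\{d\}$ and $X_i=\{p_{i,1},\dots,p_{i,n-1}\}$. Each region is a directed path of length $n-2$, and no edge descends.

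\begin{prop}
$W$ is rigid, and $W^\ell\in\Ln$ for all $\ell$.
\end{prop}

\begin{proof}
On an $n$-cycle, a labelling is either constant or injective. All vertices of $X_i$ are out-neighbours of $p_{i-1,n-1}$, so a labelling of $W$ takes at most two values on $X_i$. Since $|X_i|\geq3$, it is constant on $X_i\cup\{d\}$ for each $i$. So $W$ is rigid.

Let $\Gamma$ be a subgraph of $W^\ell$ with at least two vertices. Let $s$ be the least layer that meets $\Gamma$, and choose $i$ such that $\Gamma$ meets $P=X_i\times\{s\}$. Give $(p_{i,j},s)$ the label $j$, and give all other vertices of $\Gamma$ the label $0$.

Since $\Gamma$ has no vertex in an earlier layer, the only edge of $\Gamma$ that can enter $P$ is $d\to(p_{i,1},s)$. Every edge leaving $P$ starts at $(p_{i,n-1},s)$. So this is a labelling. Some nonzero label is used, and it is used only once. Hence $\Gamma$ is not rigid.
\end{proof}

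The regions of $W$ contain no $T_3$. So rigidity alone cannot prove Theorem \ref{thm:main}(2), even for $q=3$.

\begin{cor}\label{cor:rigid}
The inclusion $\Ln\subseteq\Cn$ is proper. In every $\NSOP_n$ theory, every definable relation with an infinite chain realizes the rigid digraph $W$.
\end{cor}

\begin{proof}
By Corollary \ref{cor:L} all $W^\ell$ lie in $\Cn$, so $W\in\Cn$. Apply Fact \ref{fact:helix}.
\end{proof}

\section{Questions and remarks}\label{sec:q}

\begin{enumerate}
\item Proposition \ref{prop:lift} applies to every decomposition with $S^-=S^+=V(H)$. The typical case it misses is that one region contains almost all of $H$, while $D$ and the other regions are small. The cover then consists of many large pieces glued along a small set. Is there an invariant which survives this too? That would separate the hierarchies for hereditary classes.
\item Does $\Theta_\ell$ belong to $\Cn$ for all $\ell$? By the proof of Theorem \ref{thm:red}, a negative answer is necessary for such a separation.
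\item Can Theorem \ref{thm:main} be proved with one class $\K$ for all $q$? Every decomposition is covered by some $q$, so this is exactly the separation problem.
\end{enumerate}

\end{document}
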